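# Sharp signature bounds for holomorphic maps between real hyperquadrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** A holomorphic map between hyperquadrics satisfies $\|F\|^2=\|z\|^2A$ for a multiplier $A$. The rigidity theorems of Gao–Ng and their successors give conditions under which $A$ has rank at most one. We prove the corresponding sharp theorem for higher ranks. For a source of signature $(r,s)$ and every $k\le\min\{r,s\}$, we determine exactly which targets admit a map whose multiplier has rank at least $k$. We also classify the maps that are extremal for total dimension. Finally, we determine the exact range of quasi-linear rigidity for all signatures, including spheres, where two exceptional cases occur.

## 1. Introduction

### 1.1. Setting

Throughout, $r,s\ge1$, $t\ge 0$, and
$$n=r+s,\qquad \rho=\min\{r,s\}.$$
Pairs of integers are compared componentwise.

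We use the terminology of Gao and Ng [GN1]. The space $\mathbb C^{r,s,t}$ carries a Hermitian form with $r$ positive, $s$ negative and $t$ zero eigenvalues. Its projectivization is $\mathbb P^{r,s,t}$. Let $U\subset\mathbb P^{r,s,t}$ be a connected open set containing a null point, and let $f:U\to\mathbb P^{r',s',t'}$ be holomorphic.

- $f$ is a *local orthogonal map* if $z\perp w$ implies $f(z)\perp f(w)$.
- $f$ is a *local proper map* if it sends positive points to positive points and null points to null points. Such a map is orthogonal after shrinking $U$ [GN1, Proposition 4.1].
- $f$ is *null* if its image lies in a null (that is, totally isotropic) subspace.
- $f$ is *quasi-linear* if it is linear, or is the orthogonal direct sum of a linear map and a null map. It is *quasi-standard* if, in addition, the linear map preserves the forms.

Let $f$ be orthogonal. Choose a null vector $x_0$ outside the radical with $[x_0]\in U$. On a small ball $\Omega$ about $x_0$, choose a holomorphic lift $F$ of $f$ that depends only on $[z]$. Put
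$$Q(z,w)=\langle z,w\rangle,\qquad P(z,w)=\langle F(z),F(w)\rangle .$$
These functions are holomorphic in $(z,\bar w)$, and $P$ vanishes on the smooth hypersurface $Q=0$. Hence
$$P=QA\quad\text{on }\Omega\times\Omega .$$
We call $A$ the *multiplier* and attach two invariants to $f$.

- The *signature* $(p,q)$ counts the positive and negative eigenvalues of the target form on $\operatorname{span}F(\Omega)$. Thus $(p,q)\le(r',s')$.
- The *multiplier rank* $\mu=\mu(f)\in\{0,1,\dots,\infty\}$ is the supremum of the ranks of the finite matrices $(A(z_i,w_j))$.

Neither invariant depends on the choices made. For $\mu$, apply the identity theorem to the minors of $(P(z_i,w_j)/Q(z_i,w_j))$. The map $f$ is null or quasi-linear exactly when $\mu\le1$; see [Ga] or §2.

### 1.2. Previous results

The main theorem of [GN1] extends work of Faran [Fa], Baouendi–Huang [BH] and Baouendi–Ebenfelt–Huang [BEH]. It says that $\mu\le1$ under each of these conditions:

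1. $\rho\ge2$ and $\min\{r',s'\}\le\rho$;
2. $t=0$ and $\min\{r',s'\}\le2\rho-2$;
3. $t=0$ and $r'+s'\le2n-3$.

It also says that proper maps are quasi-standard when $\rho\ge2$ and $r'=r$.

The strongest related results known to me are the following.

- Huang, Lu, Tang and Xiao [HLTX] found the optimal rigidity range for proper maps when $\rho\ge2$ and $t=t'=0$. Such a map is quasi-standard unless $(r',s')\ge(2r-1,2s-1)$ or $(r',s')\ge(n-1,n-1)$.
- Huang–Xiao [HX] and Gao [Ga] extended rigidity from $t=0$ to $t>0$.
- Gao and Ng [GN2, GN3] proved gap theorems for the sum $p+q$. For $t=0$ it avoids the intervals $(kn,(k+1)(n-k))$, which are nonempty only when $k<\sqrt n$.
- Grundmeier, Lebl and Vivas [GLV] bounded $\max\{p,q\}$ in terms of $\min\{p,q\}$ and the source, for $\rho\ge2$ and $t=0$.
- A recent preprint of Wang, Yue and Zhou [WYZ] proves Ebenfelt's SOS conjecture, and hence the Huang–Ji–Yin gap conjecture for maps between balls. The SOS conjecture concerns a definite form $Q$ and a product $QA$ that is a sum of squares.

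### 1.3. New results

**Theorem A.** *Let $f$ be a local orthogonal map from $\mathbb P^{r,s,t}$ to $\mathbb P^{r',s',t'}$ with $\mu(f)\ge k\ge1$.*

*(a) If $k\le\rho$, then $\min\{p,q\}\ge k\rho-\binom k2$.*

*(b) If $2k\le n+1$, then $p+q\ge k(n+1-k)$.*

The cases $k\le2$ give statements 1–3 above. For $k\ge3$ the theorem controls maps beyond the range of rigidity. Together with Lemma 2.1, it immediately gives the following structure theorem.

**Corollary.** *Suppose that*
$$k<\rho\ \text{ and }\ \min\{r',s'\}<(k+1)\rho-\tbinom{k+1}2,$$
*or that*
$$2k<n\ \text{ and }\ r'+s'<(k+1)(n-k).$$
*Then every non-null local orthogonal map has the local form*
$$F(z)=\Lambda\big(z\otimes h(z)\big)+\psi(z).$$
*Here $z$ is taken modulo the radical, and $h$ is holomorphic with values in $\mathbb C^{a,b}$, where $a+b\le k$. The map $\Lambda$ is linear and form-preserving on the span of the vectors $z\otimes h(z)$. The map $\psi$ takes values in a null subspace orthogonal to the image of $\Lambda$. Moreover,*
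$$0\le ar+bs-p\le\tbinom{a+b}2,\qquad 0\le as+br-q\le\tbinom{a+b}2 .$$

For example, take $(r,s)=(10,100)$ and let $s'$ be arbitrary. Quasi-linear rigidity ends at $r'=18$, whereas the Corollary applies up to $r'=54$.

When $r=s$, it follows that each of $p$ and $q$ avoids the intervals $\big(kr,(k+1)r-\binom{k+1}2\big)$. These are the Huang–Ji–Yin intervals, with signature in place of dimension.

The next theorem shows that Theorem A is sharp for $k\le\rho$, and gives the exact set of targets. For $a+b=k$ put
$$\sigma_{a,b}=\Big(ar+bs-\tbinom k2,\ \ as+br-\tbinom k2\Big).$$

**Theorem B.** *Let $1\le k\le\rho$, and let $t,t'$ be arbitrary. There is a local orthogonal map from $\mathbb P^{r,s,t}$ to $\mathbb P^{r',s',t'}$ with $\mu\ge k$ if and only if $(r',s')\ge\sigma_{a,k-a}$ for some $0\le a\le k$. There is a local proper map with $\mu\ge k$ if and only if this holds for some $1\le a\le k$.*

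For proper maps, the case $k=2$ is the result of [HLTX] and its degenerate extension.

**Theorem C.** *Let $t=0$, $3\le k\le(n+1)/2$ and $\mu(f)\ge k$. Then $p+q=k(n+1-k)$ if and only if*
$$A(z,w)=g(z)\overline{g(w)}\,\langle Tz,w\rangle,$$
*where $g\not\equiv0$ is holomorphic and $T$ is a self-adjoint operator on $\mathbb C^{r,s}$ of one of two types:*

*(1) $T^2=0$ and $\operatorname{rank}T=k$;*

*(2) $n\in\{2k-1,2k\}$, and $T$ is diagonalizable with nonzero eigenvalues $\lambda,-\lambda$ of multiplicities $k,n-k$.*

This classification lets us put the theorem of [GN1] in final form. Let $\mathcal C(r,s)$ consist of the pairs $(2r-1,2s-1)$ and $(n-1,n-1)$, together with one extra pair in the following cases:

| $(r,s)$ | $(1,3)$ | $(3,1)$ | $(1,5)$ | $(5,1)$ |
|---|---|---|---|---|
| extra pair | $(2,4)$ | $(4,2)$ | $(4,8)$ | $(8,4)$ |

**Theorem D.** *Let $r,s\ge1$, and let $t,t'$ be arbitrary. Consider maps from $\mathbb P^{r,s,t}$ to $\mathbb P^{r',s',t'}$.*

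*(a) Every local orthogonal map is null or quasi-linear if and only if neither $(r',s')$ nor $(s',r')$ dominates a member of $\mathcal C(r,s)$.*

*(b) Every local proper map is quasi-standard if and only if $(r',s')$ dominates no member of $\mathcal C(r,s)$.*

To my knowledge, Theorems A and B for $k\ge3$, the resulting cases of the Corollary, Theorem C, and Theorem D for $\rho=1$ are new. I do not determine the exact set of targets when $k>\max\{2,\rho\}$.

**Method.** Studying the spans of images of linear subspaces goes back to Faran [Fa], and its combination with null subspaces is taken from [GN1]. Restricting along general flags, and exploiting the divisibility of $P(\cdot,w)$ by a moving linear form, is also the strategy of [WYZ] for sums of squares. The main step here is Proposition 3.3. It bounds the loss of dimension at every step of a flag from below in terms of $\mu$, and it needs no positivity.

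## 2. Multipliers of finite rank

Let $X=\operatorname{span}F(\Omega)$, and write $X=X_0\oplus\operatorname{rad}X$ with $X_0\cong\mathbb C^{p,q}$. Decompose $F=F_0+\psi$ accordingly. The values of $F_0$ span $X_0$, and $P(z,w)=\langle F_0(z),F_0(w)\rangle$.

Suppose $\mu=k<\infty$. Diagonalizing the Hermitian kernel $A$ gives
$$A(z,w)=\sum_{i=1}^k\epsilon_ih_i(z)\overline{h_i(w)}=\langle h(z),h(w)\rangle_{a,b},$$
where $\epsilon_i=\pm1$, $a+b=k$, and the $h_i$ are linearly independent holomorphic functions.

Taking $z$ modulo the radical, put
$$\Phi(z)=z\otimes h(z)\in\mathbb C^{r,s}\otimes\mathbb C^{a,b}\cong\mathbb C^{ar+bs,\,as+br}.$$
Then $P(z,w)=\langle\Phi(z),\Phi(w)\rangle$. Let $Y=\operatorname{span}\Phi(\Omega)$ and $K=Y^\perp$.

**Lemma 2.1.** *There is a form-preserving linear surjection $\Lambda:Y\to X_0$ with $F_0=\Lambda\Phi$. Moreover, $\dim K\le\binom k2$ and*
$$\sigma_{a,b}\le(p,q)\le(ar+bs,\ as+br).$$
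*We have $(p,q)=\sigma_{a,b}$ if and only if $K$ is a null subspace of dimension $\binom k2$.*

*Proof.* If $\sum c_i\Phi(z_i)=0$, then $\sum c_iF_0(z_i)$ is orthogonal to $X_0$, and so is zero. Thus $\Phi(z)\mapsto F_0(z)$ defines $\Lambda$. In particular, $Y$ has signature $(p,q)$.

The bound on $\dim K$ is a form of Macaulay's estimate (compare [GH]), and we prove it directly. The dimension of $K$ is that of the space of relations $\sum\ell_ih_i=0$, where the $\ell_i$ are linear forms on $\mathbb C^{r,s}$. Change basis in $\operatorname{span}\{h_i\}$ so that, at some point $x$, we have $h_1(x)=1$ and $h_i(x)=0$ for $i\ge2$. Evaluating a relation at $x$ gives $\ell_1(x)=0$. Differentiating it at $x$ then gives
$$\ell_1=-\sum_{i\ge2}\ell_i(x)\,dh_i(x).$$
So $\ell_1$ lies in a fixed space of dimension at most $k-1$. Relations with $\ell_1=0$ involve only $k-1$ functions. By induction, $\dim K\le\binom k2$.

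Passing to a subspace of codimension $\dim K$ lowers each index of a Hermitian form by at most $\dim K$. This gives the inequalities. The last assertion follows from
$$p+q=kn-\dim K-\dim(K\cap K^\perp).\qquad\square$$

Clearly $\mu=0$ if and only if $f$ is null. If $\mu=1$, the lemma shows that $f$ is quasi-linear. If $f$ is also proper, then $(a,b)=(1,0)$, so $f$ is quasi-standard. Conversely, if $f$ is quasi-linear, then $P$ is $g(z)\overline{g(w)}$ times a Hermitian form divisible by $Q$. Hence $\mu\le1$.

**Lemma 2.2.** *Let $t=0$, let $e_1,\dots,e_k\in\mathbb C^{r,s}$ be independent, and take $h_i(z)=\langle z,e_i\rangle$. If the $e_i$ span a null subspace, then $QA$ has signature $\sigma_{a,b}$. For $k\ge3$ the converse holds.*

*Proof.* Choose $\xi_i\in\mathbb C^{a,b}$ with $\langle h(z),\xi_i\rangle=h_i(z)$. Then $\langle\xi_i,\xi_j\rangle=\epsilon_i\delta_{ij}$. The vectors
$$\kappa_{ij}=e_i\otimes\xi_j-e_j\otimes\xi_i$$
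lie in $K$, and those with $i<j$ are independent. By Lemma 2.1 they form a basis of $K$. If the $e_i$ span a null subspace, then $K$ is null.

Conversely, let $K$ be null and $k\ge3$. For distinct $i,j,l$ we have
$$0=\langle\kappa_{il},\kappa_{jl}\rangle=\epsilon_l\langle e_i,e_j\rangle .$$
Also $\langle\kappa_{ij},\kappa_{ij}\rangle=0$ gives $\epsilon_i\langle e_i,e_i\rangle+\epsilon_j\langle e_j,e_j\rangle=0$ for all $i\ne j$. Since $k\ge3$, every $\langle e_i,e_i\rangle$ vanishes. $\square$

**Construction of maps.** Let $A$ be a bihomogeneous Hermitian polynomial on $\mathbb C^{r,s}$, and let $x$ be a nonzero null vector with $A(x,x)\ne0$. If $QA$ has signature $(p,q)$, write $QA=\langle G(z),G(w)\rangle_{p,q}$ with $G$ a homogeneous polynomial map. We have $G(x)\ne0$, because $Q(x,\cdot)A(x,\cdot)\not\equiv0$.

Thus $[G]$ is a local orthogonal map near $[x]$ with $\mu=\operatorname{rank}A$. It is proper if $A(x,x)>0$. Composing with a projection and an inclusion gives such a map from $\mathbb P^{r,s,t}$ to $\mathbb P^{r',s',t'}$ whenever $(r',s')\ge(p,q)$.

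The next reduction is in [Ga] for $k=2$.

**Lemma 2.3.** *If $\mu(f)\ge k$ and $k\le n$, then $f$ restricts to a local orthogonal map on some $\mathbb P^{r,s}\subset\mathbb P^{r,s,t}$ with multiplier rank at least $k$ and signature at most $(p,q)$.*

*Proof.* We may choose the splitting $\mathbb C^{r,s}\oplus\mathbb C^t$ so that $x_0=(z_0,0)$. The real-analytic function $\det(A(u_i,u_j))$ on $\Omega^k$ is not identically zero, since its polarization is not.

Fix independent $z_1,\dots,z_k$ near $z_0$. There are points $u_i$ arbitrarily close to $(z_i,0)$ at which this determinant is nonzero. They lie on the graph $\Gamma$ of a linear map $\mathbb C^{r,s}\to\mathbb C^t$ of arbitrarily small norm. Then $\Gamma\cong\mathbb C^{r,s}$, and the convex set $\Gamma\cap\Omega$ contains the null vector over $z_0$. Restrict $f$ to the image of this set in $\mathbb P\Gamma$. $\square$

## 3. The restriction inequality

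In this section $t=0$. Let
$$E=\operatorname{span}\{P(\cdot,w):w\in\Omega\}.$$
This is the span of the components of $F_0$, so $\dim E=p+q$.

For a linear subspace $L$ meeting $\Omega$, let $E|_L$ be the space of restrictions to the convex set $L\cap\Omega$. Then $\dim E|_L=\dim\operatorname{span}F_0(L\cap\Omega)$.

Let $\mathcal G_j$ be the set of $j$-dimensional subspaces meeting $\Omega$, and put
$$d_0=0,\qquad d_j=\max_{L\in\mathcal G_j}\dim E|_L .$$
Call $L\in\mathcal G_j$ *general* if it attains this maximum.

**Lemma 3.1.** *General subspaces form a dense open subset of $\mathcal G_j$. Some general member of $\mathcal G_\rho$ is a null subspace.*

*Proof.* The map $u\mapsto\operatorname{span}u$, from independent tuples in $\Omega^j$ to $\mathcal G_j$, is continuous, open and surjective. The dimension of $E|_{\operatorname{span}u}$ is the rank of the matrix of derivatives
$$D_{u_1}^{\alpha_1}\cdots D_{u_j}^{\alpha_j}\varphi\,(u_1),$$
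where $\varphi$ runs over a basis of $E$. These entries are holomorphic in $u$. Hence the tuples spanning a general subspace form the complement of a proper analytic subset of $\Omega^j$.

The second assertion is the idea behind [GN1, Proposition 2.6]. Consider independent tuples in $\Omega^\rho$ with $\langle u_a,u_b\rangle=0$ for all $a,b$. They exist because $x_0$ lies in a null $\rho$-dimensional subspace. They are defined by $\rho^2$ real equations whose $(1,0)$-differentials are independent, since the forms $\langle du_a,u_b\rangle$ are independent. So they form a generic real submanifold, and such a submanifold lies in no proper analytic subset. $\square$

**Lemma 3.2.** *Let $M$ be a subspace and $\nu\ge1$. Let $H(z,w)$ be holomorphic in $(z,\bar w)$ for $z\in M\cap\Omega$ and $w$ near $w_0$. Suppose that $Q(\cdot,w)^\nu H(\cdot,w)\in E|_M$ for all such $w$. If $L\subset M\cap w_0^\perp$ meets $\Omega$, then*
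$$\operatorname{Sym}^\nu(L^*)\cdot H(\cdot,w_0)|_L\subset E|_L .$$

*Proof.* Take $w=w_0+\tau\eta$ with $\tau$ real. On $L$ we have $Q(z,w)=\tau\langle z,\eta\rangle$. Divide by $\tau^\nu$ and let $\tau\to0$. Since $E|_L$ is finite-dimensional, it contains $\langle\cdot,\eta\rangle^\nu H(\cdot,w_0)|_L$. These powers of linear forms span $\operatorname{Sym}^\nu(L^*)$. $\square$

**Proposition 3.3.** *For $1\le j\le n$,*
$$d_j-d_{j-1}\ \ge\ \min\{\mu,\ j,\ n+1-j\}.$$

*Proof.* Let $c$ be the right side. The cases $\mu=0$ and $j=1$ are clear, so assume $c\ge1$ and $j\ge2$. It suffices to find $L\in\mathcal G_j$, a general hyperplane $L'\subset L$, and $c$ independent elements of $E|_L$ that vanish on $L'$.

Call $L\in\mathcal G_j$ *admissible* if it satisfies both of the following conditions.

- It has a basis $u_1,\dots,u_j$ in $\Omega$ such that $u_1,\dots,u_{j-1}$ span a general subspace and the functions $A(u_1,\cdot),\dots,A(u_c,\cdot)$ are independent.
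- If $j<n$, then $L^\perp$ meets $\Omega$.

The first condition is open and dense, because $c\le\min\{\mu,j\}$. The second is open, and it holds when $x_0\in L\subset x_0^\perp$. So the admissible subspaces form a nonempty open set.

For admissible $L$, the functions $A(u_a,\cdot)$, $a\le c$, stay independent on every nonempty open $O\subset\Omega$. Hence
$$\dim\operatorname{span}\{A(\cdot,w)|_L:w\in O\}\ge c.\tag{3.1}$$

For any subspace $L$ meeting $\Omega$, define
$$V_L=\operatorname{span}\{A(\cdot,w)|_L:\ w\in L^\perp\cap\Omega\},$$
the empty span being zero. Lemma 3.2, applied to $P=QA$, gives
$$L^*\cdot V_L\subset E|_L.\tag{3.2}$$

**Case 1: some admissible $L$ has $\dim V_L\ge c$.** Let $\ell\in L^*$ define a general hyperplane $L'$. The space $\ell V_L$ supplies the required functions.

**Case 2: some admissible $L$ has $\dim V_L=c-1$.** Choose $z\in L\cap\Omega$ such that $z^\perp$ meets $\Omega$. Any $z$ works if $j<n$, and $z=x_0$ works if $j=n$. Since $\dim z^\perp>\dim L^\perp$, the open set
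$$\{w\in\Omega\setminus L^\perp:\ L\cap w^\perp\text{ meets }\Omega\}$$
is nonempty.

The map $w\mapsto L\cap w^\perp$ is open. Since $L$ contains one general hyperplane, the argument of Lemma 3.1 inside $L$ shows that general hyperplanes are dense and open among the hyperplanes of $L$ meeting $\Omega$. So $L\cap w^\perp$ is general for all $w$ in a nonempty open set.

By (3.1), some such $w$ has $A(\cdot,w)|_L\notin V_L$. Then
$$\langle\cdot,w\rangle\,\big(V_L+\mathbb C\,A(\cdot,w)|_L\big)$$
is a $c$-dimensional subspace of $E|_L$ that vanishes on $L\cap w^\perp$.

**Case 3: the maximum $m$ of $\dim V_L$ over admissible $L$ is at most $c-2$.** Fix an admissible $L$ attaining the maximum. We have
$$\dim L^\perp=n-j\ge c-1\ge m+1 .$$
So we can choose a basis $w_0,w_1,\dots,w_{n-j-1}$ of $L^\perp$ in $\Omega$ such that $A(\cdot,w_1)|_L,\dots,A(\cdot,w_m)|_L$ is a basis of $V_L$. Put
$$M=\{w_1,\dots,w_{n-j-1}\}^\perp,\qquad L_w=M\cap w^\perp .$$
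Thus $\dim M=j+1$ and $L_{w_0}=L$. For $w$ in a small ball $O$ about $w_0$, the subspace $L_w$ is admissible.

Choose $z_1,\dots,z_m\in L\cap\Omega$ with $\det(A(z_a,w_b))_{1\le a,b\le m}\ne0$, and choose $y\in M\setminus L$. The points
$$z_a(w)=z_a-\frac{\langle z_a,w\rangle}{\langle y,w\rangle}\,y\ \in L_w$$
depend holomorphically on $\bar w$. After shrinking $O$, they lie in $\Omega$ and $\det(A(z_a(w),w_b))\ne0$. By maximality of $m$, the functions $A(\cdot,w_b)|_{L_w}$, $1\le b\le m$, form a basis of $V_{L_w}$.

Since $w\in L_w^\perp$, there are therefore coefficients $\gamma_b(w)$ such that
$$B(z,w):=A(z,w)-\sum_{b=1}^m\gamma_b(w)A(z,w_b)$$
vanishes for $z\in L_w\cap\Omega$. By Cramer's rule, the $\gamma_b$ are holomorphic in $\bar w$.

Regard $B$ as a function on $(M\cap\Omega)\times O$. It vanishes on the nonempty smooth hypersurface $Q=0$. It is not identically zero, by (3.1). Hence
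$$QB=Q^\nu H,\qquad \nu\ge2,$$
where $H$ does not vanish identically on $Q=0$.

Since $w_b\in M^\perp$, applying (3.2) to $M$ shows that $Q(\cdot,w)B(\cdot,w)\in E|_M$ for every $w\in O$. Choose $w\in O$ with $\chi:=H(\cdot,w)|_{L_w}\not\equiv0$. Lemma 3.2 gives
$$\chi\cdot\operatorname{Sym}^\nu(L_w^*)\subset E|_{L_w}.$$
Let $\ell$ define a general hyperplane of $L_w$. The space $\ell\chi\cdot\operatorname{Sym}^{\nu-1}(L_w^*)$ vanishes on that hyperplane. Its dimension is at least $j\ge c$, because $\nu\ge2$. $\square$

**Proof of Theorem A.** By Lemma 2.3 we may assume $t=0$. Let $L\in\mathcal G_\rho$ be general and null. Then $F_0(L\cap\Omega)$ spans a null subspace of $\mathbb C^{p,q}$ of dimension $d_\rho$. For $k\le\rho$, Proposition 3.3 gives
$$\min\{p,q\}\ge d_\rho\ge\sum_{j=1}^\rho\min\{k,j\}=k\rho-\tbinom k2.\tag{3.3}$$
For $2k\le n+1$, it gives
$$p+q=d_n\ge\sum_{j=1}^n\min\{k,j,n+1-j\}=k(n+1-k).\tag{3.4}$$
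This proves both parts. $\square$

**Remark.** The last bound in each range cannot be raised by assuming $\mu\ge n$. For an orthogonal splitting $Q=Q_1+Q_2$, the multiplier $A=Q_1-Q_2$ has rank $n$, and $QA=Q_1^2-Q_2^2$. Splitting into positive and negative parts gives $\min\{p,q\}=\binom{\rho+1}2$. Splitting into parts of dimensions $\lceil n/2\rceil$ and $\lfloor n/2\rfloor$ gives $p+q=\lfloor(n+1)^2/4\rfloor$.

## 4. Proof of Theorem B

Proper maps satisfy one further inequality.

**Lemma 4.1.** *Let $f$ be proper with $\mu\ge k$, where $1\le k\le\rho$.*

*(i) If $r>s$, then $p\ge r+(k-1)s-\binom k2$.*

*(ii) If $r<s$, then $q\ge s+(k-1)r-\binom k2$.*

*Proof.* Restriction preserves properness, so we may assume $t=0$.

(i) Take a general null $L\in\mathcal G_s$ and a point $x\in L\cap\Omega$. The space $L^\perp/L$ is positive definite of dimension $r-s$, so there are orthonormal vectors $y_1,\dots,y_{r-s}\in L^\perp$. For small $\varepsilon>0$, the points $x+\varepsilon y_i\in\Omega$ are positive, mutually orthogonal, and orthogonal to $L$.

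Their images under $F_0$ are positive, mutually orthogonal, and orthogonal to the null subspace spanned by $F_0(L\cap\Omega)$. Thus $\mathbb C^{p,q}$ has a positive semidefinite subspace of dimension $d_s+r-s$. So $p\ge d_s+r-s$, and (3.3) gives (i).

(ii) Write $P=Q^\nu H$ near $(x_0,x_0)$ with $\nu\ge1$ maximal. Then $H(x,x)\ne0$ at some null vectors $x$ arbitrarily near $x_0$. Move $x_0$ to one of them and shrink $\Omega$. By properness, $H(z,z)>0$ on $\Omega$.

If $\nu=1$, negative points go to negative points. The argument of (i) then applies with the signs reversed.

Suppose $\nu\ge2$. Choose a null vector $x'$ with $\langle x_0,x'\rangle=1$. Let $\delta_\varepsilon$ be the linear map that fixes $x_0$, multiplies $\{x_0,x'\}^\perp$ by $\varepsilon$, and multiplies $x'$ by $\varepsilon^2$. It multiplies $Q$ by $\varepsilon^2$. For $z,w$ in the affine hyperplane $\langle\cdot,x'\rangle=1$, we get
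$$\varepsilon^{-2\nu}P(\delta_\varepsilon z,\delta_\varepsilon w)\longrightarrow H(x_0,x_0)\,Q(z,w)^\nu\qquad(\varepsilon\to0).$$
Applying this to finite Gram matrices shows that $q$ is at least the negative index of $Q^\nu$.

The kernel $Q^\nu$ is diagonal in the monomial basis. The monomials $z_1^{\nu-2}z_iz_j$ with $i\le r<j$ have negative coefficients. Hence $q\ge rs\ge s+(k-1)r$. $\square$

**Sufficiency in Theorem B.** Choose independent $e_1,\dots,e_k$ spanning a null subspace, and let $A$ be as in Lemma 2.2. Then $A$ has rank $k$, and $QA$ has signature $\sigma_{a,b}$.

Choose $y$ with $\langle y,e_i\rangle=\delta_{1i}$, and put $x=y-\frac12\langle y,y\rangle e_1$. This vector is null, and $A(x,x)=\epsilon_1$. When $a\ge1$ we may take $\epsilon_1=1$. The construction in §2 gives the required maps.

**Necessity.** We first show that $(p,q)\ge\sigma_{a,k-a}$ for some $a$. This follows from Lemma 2.1 if $\mu=k$, and from Theorem A(a) if $r=s$.

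So assume $\mu>k$ and $\delta:=|r-s|\ge1$. Put $m=k\rho-\binom k2$. The pairs $\sigma_{a,k-a}$ are exactly
$$\big(m+i\delta,\ m+(k-i)\delta\big),\qquad0\le i\le k .$$
Theorem A(a) gives $p,q\ge m$. Since $2(k+1)\le n+1$, Theorem A(b) gives
$$p+q\ge(k+1)(n-k)=2m+k\delta+(n-2k)\ge2m+(k+1)\delta .$$
Take $i=\min\{k,\lfloor(p-m)/\delta\rfloor\}$, so that $p\ge m+i\delta$. If $i=k$, we are done because $q\ge m$. Otherwise $p-m<(i+1)\delta$, and so $q-m>(k-i)\delta$.

Finally, let $f$ be proper with $(p,q)\ge\sigma_{0,k}$. If $r=s$, then $\sigma_{0,k}=\sigma_{1,k-1}$. If $r\ne s$, just one coordinate of $\sigma_{1,k-1}$ exceeds the corresponding coordinate of $\sigma_{0,k}$. Lemma 4.1 is precisely the inequality for that coordinate. So $(p,q)\ge\sigma_{1,k-1}$. $\square$

## 5. Proof of Theorem C

The first step is a local form of C. Segre's classical characterization of the Veronese surface. We include a proof.

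**Lemma 5.1.** *If $t=0$, $d_2=3$ and $d_3=6$, then $F_0=gG$, where $g$ is holomorphic and $G$ is a homogeneous quadratic polynomial map.*

*Proof. Step 1: planes.* Restrict $F_0$ to a general projective plane and use affine coordinates there. We obtain a map $\phi$ on an open subset of $\mathbb C^2$. Its values span a $6$-dimensional space, and its values on any line span at most $3$ dimensions.

For general $(x,v)$, the values on the line $x+\mathbb Cv$ lie in the span of $\phi,D_v\phi,D_v^2\phi$ at $x$. Varying $v$ shows that, at a general point $x$, the six derivatives
$$\phi,\ \phi_1,\ \phi_2,\ \phi_{11},\ \phi_{12},\ \phi_{22}$$
form a basis. Work near such a point. For every $v\ne0$,
$$D_v^3\phi=\alpha D_v^2\phi+\beta D_v\phi+\gamma\phi .$$
The coefficients are holomorphic in $(x,v)$, and homogeneous in $v$ of degrees $1,2,3$. By Hartogs' theorem they are polynomials in $v$.

Let $W$ be the determinant of the six derivatives, and write $\alpha=\alpha_1v_1+\alpha_2v_2$. Modulo derivatives of order at most one,
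$$\phi_{111}\equiv\alpha_1\phi_{11},\qquad
3\phi_{112}\equiv2\alpha_1\phi_{12}+\alpha_2\phi_{11},\qquad
3\phi_{122}\equiv\alpha_1\phi_{22}+2\alpha_2\phi_{12}.$$
Hence $\partial_1W=2\alpha_1W$, and likewise $\partial_2W=2\alpha_2W$. Multiplying $\phi$ by a scalar function multiplies $W$ by its sixth power. We may therefore arrange that $W\equiv1$, and then $\alpha=0$.

Write $\beta=\beta_0v_1^2+\beta_1v_1v_2+\cdots$ and $\gamma=\gamma_0v_1^3+\gamma_1v_1^2v_2+\cdots$. Then
$$\phi_{111}=\beta_0\phi_1+\gamma_0\phi,\qquad
3\phi_{112}=\beta_0\phi_2+\beta_1\phi_1+\gamma_1\phi .$$
Compare the coefficients of $\phi_{12}$ in $\partial_2\phi_{111}=\partial_1\phi_{112}$. This gives $3\beta_0=\beta_0$, so $\beta_0=0$. The first coordinate direction was arbitrary, so $\beta=0$. Comparing the coefficients of $\phi_2$ now gives $\gamma_0=0$, and so $\gamma=0$. Thus the rescaled $\phi$ is a polynomial of degree at most two.

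*Step 2: the whole space.* Let $R$ be a ratio of components of $F_0$, on a polydisc in an affine chart where it is holomorphic. By Step 1, its restriction to a general line is a quotient of polynomials of degree at most two. Equivalently, the functions $1,\tau,\tau^2,R,\tau R,\tau^2R$ of the line parameter $\tau$ are dependent. This is a closed condition, so it holds on every line.

A holomorphic function that is rational in each variable separately is rational [BM, Chapter IX]. So $[F_0]=[G]$ for a homogeneous polynomial map $G$ whose components have no common factor. The zero set of $G$ has codimension at least two. Hence $F_0=gG$ with $g$ holomorphic, and a general projective line misses that zero set. Step 1 then gives $\deg G\le2$, and $d_2=3$ gives $\deg G=2$. $\square$

**Proof of Theorem C.** Suppose $p+q=k(n+1-k)$. Then equality holds in every term of (3.4), so $d_2=3$ and $d_3=6$. Write $F_0=gG$ as in Lemma 5.1.

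The polynomial $\langle G(z),G(w)\rangle$ has bidegree $(2,2)$. It vanishes on an open piece of the irreducible hypersurface $Q=0$. So it equals $Q(z,w)\langle Tz,w\rangle$, where $T$ is self-adjoint of rank $\mu$.

*Suppose $\mu=k$.* Lemma 2.1 forces $(p,q)=\sigma_{a,b}$. By Lemma 2.2, the image of $T$ is null, which means $T^2=0$. The same lemma shows that type (1) gives equality.

*Suppose $\mu>k$.* If $n>2k$, Theorem A(b) would give $p+q\ge(k+1)(n-k)>k(n+1-k)$. So $n\in\{2k-1,2k\}$.

Let $D=T\otimes1+1\otimes T$ act on $\operatorname{Sym}^2\mathbb C^n$. Since
$$2\,Q(z,w)\langle Tz,w\rangle=\langle D(z\otimes z),w\otimes w\rangle,$$
we have $p+q=\operatorname{rank}D$. For these values of $n$, the equality $p+q=k(n+1-k)$ is equivalent to
$$\dim\ker D=\lfloor n^2/4\rfloor.\tag{5.1}$$
Type (2) satisfies (5.1). It remains to show that (5.1) and $\operatorname{rank}T>k$ force type (2).

Let $W_\lambda$ be the generalized eigenspaces of $T$, and put $n_\lambda=\dim W_\lambda$. The kernel of $D$ lies in the sum of the invariant subspaces $\operatorname{Sym}^2W_0$ and $W_\lambda\otimes W_{-\lambda}$, with one summand for each pair $\{\pm\lambda\}$, $\lambda\ne0$. The latter summands have total dimension at most $(n-n_0)^2/4$.

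Suppose $n_0\ge1$. Let $T|_{W_0}$ have Jordan blocks of sizes $l_1,\dots,l_m$. Then
$$m=n-\operatorname{rank}T\le n-k-1\le (n-2)/2 .$$
By the Clebsch–Gordan formula, the kernel of $D$ on $\operatorname{Sym}^2W_0$ has dimension
$$\sum_{a<b}\min\{l_a,l_b\}+\sum_a\lceil l_a/2\rceil
\ \le\ \sum_{a<b}\frac{l_a+l_b}2+\sum_a\frac{l_a+1}2
=\frac{m(n_0+1)}2 .$$
Therefore
$$4\dim\ker D\le(n-n_0)^2+(n-2)(n_0+1).$$
The right side is convex in $n_0$. Its values at $n_0=1$ and $n_0=n$ are $n^2-3$ and $n^2-n-2$. This contradicts (5.1), so $n_0=0$.

Choose one $\lambda$ from each pair $\{\pm\lambda\}$. Then
$$\lfloor n^2/4\rfloor=\dim\ker D\le\sum n_\lambda n_{-\lambda}
\le\Big(\sum n_\lambda\Big)\Big(\sum n_{-\lambda}\Big)\le\lfloor n^2/4\rfloor .$$
So only one pair occurs, its multiplicities are $k$ and $n-k$, and $D$ vanishes on $W_\lambda\otimes W_{-\lambda}$. The last fact forces $T$ to be scalar on each factor. This is type (2). $\square$

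## 6. Proof of Theorem D

By §2, we must decide when there is a map with $\mu\ge2$. For $\rho\ge2$ this is Theorem B with $k=2$. So assume $\rho=1$.

We will use the following count of monomials. If a Hermitian form $Q_1$ has signature $(u,v)$, then $Q_1^2$ has signature
$$\Big(\tbinom{u+1}2+\tbinom{v+1}2,\ uv\Big).\tag{6.1}$$

**Examples.** Let $r=1$, write $x_i=|z_i|^2$, and let $Q=x_1-x_2-\dots-x_n$.

| Range | $A$ | Signature of $QA$ |
|---|---|---|
| $s\ge1$ | $x_1+x_2$ | $(1,2s-1)$ |
| $s\ge2$ | $x_2-x_3$ | $(s,s)$ |
| $s=3$ | $x_1-x_2+x_3+x_4$ | $(2,4)$ |
| $s=5$ | $x_1-x_2-x_3+x_4+x_5+x_6$ | $(4,8)$ |

In the last two rows, $QA$ equals $(x_1-x_2)^2-(x_3+x_4)^2$ and $(x_1-x_2-x_3)^2-(x_4+x_5+x_6)^2$ respectively. When $s=1$, the set $\mathcal C(1,1)$ is $\{(1,1)\}$, which the first row covers.

Each $A$ has rank at least two and is positive at some null vector. So it defines a proper map that is not quasi-linear. Replacing $Q$ by $-Q$ and keeping $A$ gives the examples for the source $(s,1)$. Negating the target form gives orthogonal maps for the reversed pairs. This proves the existence assertions in both parts.

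**Necessity in (a).** Let $\mu\ge2$. By Lemma 2.3 we may assume $t=0$. After changing the signs of the forms, we may also assume $r=1$ and $p\le q$. Theorem A(a) gives $p\ge1$, which settles $s=1$.

Let $s\ge2$, and suppose that $(p,q)$ dominates neither $(s,s)$ nor $(1,2s-1)$. Then
$$p\le s-1,\qquad q\le2s-2,\qquad p+q\le3n-6.\tag{6.2}$$
Theorem A(b) gives $p+q\ge2n-2$. This excludes $n=3$, and for $n=4$ it forces $(p,q)=(2,4)$.

Let $n\ge5$. By Lemma 2.1, (6.2) is incompatible with $\mu=2$, so $\mu\ge3$. Theorem A(b) now forces equality throughout (6.2), and Theorem C applies with $k=3$. Type (1) is impossible, since $\mathbb C^{1,s}$ has no null $3$-dimensional subspace. Hence $n\in\{5,6\}$ and $T$ has type (2).

If $n=6$, then $(p,q)=(4,8)$, which is the listed exception.

If $n=5$, then $(p,q)=(3,6)$. Here $\lambda=\operatorname{tr}T$ is real, so the eigenspaces of $T$ are orthogonal. Thus $Q=Q_1+Q_2$ with ranks $3$ and $2$, and
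$$Q\cdot\langle Tz,w\rangle=\lambda(Q_1^2-Q_2^2).$$
The signatures of $Q_1,Q_2$ are either $(1,2),(0,2)$ or $(0,3),(1,1)$. By (6.1), the signature of $Q_1^2-Q_2^2$ is $(4,5)$ or $(7,2)$. Neither is $(3,6)$ in either order. So $n=5$ does not occur.

**Necessity in (b).** Let $f$ be proper with $\mu\ge2$. By the proof of (a), either $(p,q)$ or $(q,p)$ dominates a member of $\mathcal C(r,s)$. We need only treat the second possibility, with $r\ne s$.

If $r=1<s$, every member of $\mathcal C(r,s)$ has second coordinate at least $s$. Hence $p\ge s$. Lemma 4.1 with $k=1$ gives $q\ge s$. So $(p,q)\ge(n-1,n-1)$.

If $s=1<r$, the same reasoning gives $q\ge r$, and Lemma 4.1 gives $p\ge r$. Again $(p,q)\ge(n-1,n-1)$. $\square$
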